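\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{The Exact Size of the Sargan Test with Weak Instruments, and a
First-Stage F Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Sargan--Basmann test of overidentifying restrictions is known to
overreject when instruments are weak. We find its least favourable distribution
in the homoskedastic linear model, for any number of instruments and endogenous
regressors. The nominal 5\% test has size 34\% with one overidentifying
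restriction and 73\% with four. More generally, we obtain the size of every test
that is increasing in the Basmann statistic $J$ and the first-stage
Cragg--Donald statistic $F$. No threshold on $F$ makes the usual critical value
valid. Applying that critical value to $(1/J+1/F)^{-1}$ gives a test of exact
size, which is admissible among tests based on these two statistics. Under
general heteroskedasticity the Hansen and Kleibergen--Paap tests have size one,
however large the robust F-statistic. For that case, with one endogenous
regressor, we give a valid closed-form $p$-value.
\end{abstract}

\noindent{\small\textbf{Keywords:} Instrumental variables, weak instruments,
overidentification, least favourable distribution, conditional F-statistic}

\noindent{\small\textbf{JEL Codes:} C12, C26}

\section{Introduction}

Two diagnostics usually accompany an overidentified two-stage least squares
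(2SLS) estimate: a first-stage F-statistic, and the overidentification statistic
of \citet{Sargan}, \citet{Basmann} or \citet{Hansen}. \citet{SS} derived the
weak-instruments limit of the 2SLS-based overidentification statistic and found
numerically that the test can overreject badly. For a single endogenous
regressor, \citet{DM} showed that its null distribution has no well-defined
limit as instrument strength goes to zero and endogeneity becomes perfect. Their
bootstrap tests are reliable when the instruments are not too weak. \citet{LW}
obtained the limits under heteroskedasticity, and recommend the test of
\citet{KP} over Hansen's on the basis of simulations.

These results leave two questions open. How large can the null rejection
probability be? And what does a reported F-statistic imply for the critical value
of the overidentification test? For the bias of 2SLS and for the $t$-test, the
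corresponding questions are the subject of \citet{SY} and \citet{tF}. For
overidentification tests the size is known when the statistic is based on limited
information maximum likelihood (LIML), as the usual $\chi^2$ distribution is then
an upper bound, see \citet{Schott} and \citet{GKMC}. To our knowledge it has not
been determined for the 2SLS-based test.

The main contribution of this paper is an exact answer to both questions, for any
number $m$ of endogenous regressors and $k>m$ of instruments. Let $J$ be the
Basmann statistic and $F$ the statistic of \citet{CD}. We show that the pair
$(J,F)$ is dominated by a mixture over $\tau$ of the pairs
\[
\left(B+B^2/A,\;A+B\right),\qquad A\sim\chi^2_1(\tau^2),\quad B\sim\chi^2_{k-m},
\]
with $A$ and $B$ independent, and that each of these pairs is a limit of null
distributions. The limits are those of perfect endogeneity, the region studied by
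\citet{DM}. What is new is that they bound all other null distributions. The size
of any test that is increasing in $J$ and $F$ is therefore a supremum over one
scalar. For the Sargan test the supremum is at $\tau=0$. The same result gives
the size of the underidentification test based on the conditional F-statistics of
\citet{SW}. It also leads to a counterpart of the $tF$ procedure of \citet{tF},
which we call the $JF$ test.

Section \ref{sec:model} sets out the model. Section \ref{sec:lf} derives the
least favourable distribution. Section \ref{sec:jf} introduces the $JF$ test and
treats estimated variances, both in normal samples and uniformly in large
samples. Section \ref{sec:het} turns to general heteroskedasticity, where the
standard tests have size one but a modified $JF$ test is valid. The results of
that section are for one endogenous regressor and are stated in the Gaussian
limit experiment. Section \ref{sec:practice} discusses the use of the results,
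and proofs are in the Appendix.

\section{Model, Assumptions and Test Statistics}\label{sec:model}

The model is
\[
y=X\beta+u,\qquad X=Z\Pi+V,
\]
where $X$ is $n\times m$, $Z$ is $n\times k$, and there are $q=k-m\geq1$
overidentifying restrictions. Any exogenous covariates have been projected out.
The reduced form of $Y=[y\;\,X]$ is $Y=Z\Pi[\beta\;\,I_m]+E$. Let $\Omega_n$ be a
$k\times k$ weight matrix and $\hat\Sigma$ a variance estimator of order $m+1$,
both positive definite.

\begin{assumption}\label{ass}
As $n\to\infty$, for positive definite matrices $Q$, $\Sigma$ and $\Phi$:
\begin{enumerate}
\item $Z'Z/n\overset{p}{\to}Q$;
\item $\mathrm{vec}(Z'E)/\sqrt n\overset{d}{\to}N(0,W)$, with
$W=\Sigma\otimes\Phi$;
\item $\Omega_n\overset{p}{\to}\Phi^{-1}$ and
$\hat\Sigma\overset{p}{\to}\Sigma$.
\end{enumerate}
The coefficients $\beta=\beta_n$ and $\Pi=\Pi_n$ are arbitrary nonrandom
sequences.
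\end{assumption}

Let $G=[g_y\;\,G_x]=\Omega_n^{1/2}Z'Y/\sqrt n$, and let
$\hat\beta=(G_x'G_x)^{-1}G_x'g_y$ and $\hat b=(1,-\hat\beta')'$. We write $e_j$
for the $j$th unit vector. The statistics of interest are
\begin{equation}\label{eq:stats}
J=\frac{\|G\hat b\|^2}{\hat b'\hat\Sigma\hat b},\qquad
F=\min_{b\neq0,\;e_1'b=0}\frac{\|Gb\|^2}{b'\hat\Sigma b},\qquad
L=\min_{b\neq0}\frac{\|Gb\|^2}{b'\hat\Sigma b}.
\end{equation}

The leading case is homoskedasticity, with $\Omega_n=(Z'Z/n)^{-1}$ and
$\hat\Sigma=Y'(I-P_Z)Y/\nu$, where $P_Z$ projects on the columns of $Z$ and $\nu$
is the number of residual degrees of freedom. Then $\hat\beta$ is 2SLS and $J$ is
the Basmann statistic. Sargan's statistic is the increasing function
$nJ/(\nu+J)$, and we refer to the test based on $J$ as the Sargan test. The
statistic $L$ is its LIML counterpart, and $F$ is the Cragg--Donald statistic.
\emph{We do not divide $F$ by $k$.} For $m=1$ the familiar first-stage
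F-statistic is $F/k$.

Assumption \ref{ass} also covers heteroskedasticity of Kronecker form, as in
\citet{GKM}. For $m=1$, take $\Omega_n$ to be the inverse of a robust variance
estimator for $Z'V/\sqrt n$, and $\hat\Sigma_{ij}=\mathrm{tr}(\Omega_n\hat
W_{ij})/k$, with $\hat W_{ij}$ consistent for the blocks of $W$. Then $\hat\beta$
is the GMMf estimator of \citet{W23} and $F/k$ is the robust F-statistic.

When $\sqrt n\,\Pi_n$ and $\beta_n$ converge, the limit of this problem is the
\emph{Gaussian model}. In it $\hat\Sigma=\Sigma$, the rows of $G$ are independent
normal vectors with variance $\Sigma$, and the null hypothesis is
\begin{equation}\label{eq:null}
H_0:\ \EE G=\Theta[\beta\;\,I_m]\quad\text{for some }
\Theta\in\mathbb R^{k\times m},\ \beta\in\mathbb R^m .
\end{equation}
We write $\sup_{H_0}$ for the supremum over $(\Theta,\beta)$ at a fixed $\Sigma$.
Further, $p_d(c)=\PP(\chi^2_d>c)$, and $c_d$ solves $p_d(c_d)=\alpha$ for a given
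level $\alpha\in(0,1)$.

\section{The Least Favourable Distribution of the Sargan Statistic}
\label{sec:lf}

We first separate the structural error from the part of the data that is
independent of it, as in \citet{Moreira}. Choose $T$ with $T'\Sigma T=I_{m+1}$
whose last column is a positive multiple of $(1,-\beta')'$, and write
\[
GT=[D\;\,\xi],\qquad T'e_1=(\kappa',\kappa_0)',
\]
where $D$ is $k\times m$ and $\kappa_0>0$. Under $H_0$ in the Gaussian model,
$\xi\sim N(0,I_k)$ is independent of $D$. Define
\begin{equation}\label{eq:AB}
h=D(D'D)^{-1}\kappa,\qquad A=\frac{(\kappa_0-h'\xi)^2}{\|h\|^2},\qquad
B=\xi'(I-P_D)\xi,
\end{equation}
with $A=\infty$ if $\kappa=0$. The following inequalities are algebraic.

\begin{lem}\label{lem:path}
If $\hat\Sigma=\Sigma$ and $G$ has full column rank, then
\[
J\leq B+B^2/A\qquad\text{and}\qquad F\leq A+B.
\]
\end{lem}
\begin{proof}
See Appendix \ref{app:path}.
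\end{proof}

For $\tau\geq0$, let $A_\tau\sim\chi^2_1(\tau^2)$ be independent of
$B\sim\chi^2_q$, and put
\begin{equation}\label{eq:family}
J_\tau=B+B^2/A_\tau,\qquad F_\tau=A_\tau+B.
\end{equation}
Call a Borel set $\mathcal R\subset(0,\infty)^2$ \emph{increasing} if raising
either coordinate of a point in $\mathcal R$ gives another point in $\mathcal R$.
Examples are the rejection regions of the Sargan test, of the Sargan test after a
weak-instruments pretest, and of any test whose critical value falls with $F$.

\begin{thm}\label{thm:lf}
Least Favourable Distribution. In the Gaussian model, for all $k>m\geq1$:
\begin{enumerate}
\item[(i)] For every increasing set $\mathcal R$,
\[
\sup_{H_0}\PP\big((J,F)\in\mathcal R\big)
=\sup_{\tau>0}\PP\big((J_\tau,F_\tau)\in\mathcal R\big).
\]
\item[(ii)] For every $c>0$, $\;\sup_{H_0}\PP(J>c)=\PP(J_0>c)$.
\item[(iii)] If $m=1$ and the concentration parameter
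$\mu^2=\|\Theta\|^2/\Sigma_{22}>0$ is held fixed, then
$\sup_\beta\PP(J>c)=\PP(J_\mu>c)$, and this is decreasing in $\mu$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:lf}.
\end{proof}

The size depends on $k$ and $m$ only through $q$. The proof shows that it is
approached in identified models in which one regressor is weakly instrumented and
almost perfectly endogenous, while the others are strongly instrumented. Part
(iii) characterizes the weak-instruments set for the Sargan test in the sense of
\citet{SY}: the size exceeds a tolerance $\alpha'$ exactly when
$\PP(J_\mu>c_q)>\alpha'$. No search over the degree of endogeneity is needed.

To evaluate (ii), write $J_0=(A_0+B)(B/A_0)$. The two factors are independent, so
with $t_q$ a Student variable,
\begin{equation}\label{eq:size}
\PP(J_0>c)=\EE\,p_{q+1}\!\left(c\,t_q^2/q\right).
\end{equation}
For one overidentifying restriction the size of the nominal level $\alpha$ test
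is therefore
\[
\frac2\pi\int_0^\infty\frac{e^{-c_1t^2/2}}{1+t^2}\,dt=\alpha\,e^{c_1/2}.
\]
This is $0.34$ for $\alpha=0.05$, and still $0.28$ for $\alpha=0.01$. Table
\ref{tab} gives further values. The size tends to one as $q\to\infty$, because
$J_0\geq B^2/A_0$ is of order $q^2$ and $c_q$ is of order $q$.

\begin{table}[t]
\centering
\caption{The nominal 5\% Sargan test}\label{tab}
\medskip
\begin{tabular}{lcccc}
\hline
Overidentifying restrictions $q$ & 1 & 2 & 3 & 4\\
\hline
Critical value $c_q$ & 3.84 & 5.99 & 7.81 & 9.49\\
Size & 0.34 & 0.52 & 0.64 & 0.73\\
Threshold $f$ & 9.2 & 20.0 & 31.3 & 43.3\\
\hline
\end{tabular}

\medskip
{\small Notes: Size from (\ref{eq:size}). By (\ref{eq:screen}), rejecting only
when $J>c_q$ and $F>f$ has size at most 10\%.}
\end{table}

\subsection{Conditional F-Statistics}

With $m\geq2$ regressors, let $J^{(j)}$ be the statistic $J$ for the instrumental
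variables regression of the $j$th regressor on the other $m-1$. Then
$J^{(j)}/(k-m+1)$ is the conditional F-statistic of \citet{SW}, see \citet{W24}.
Comparing $J^{(j)}$ with $c_{k-m+1}$ tests for underidentification, and this is
justified when the other regressors are strongly instrumented. One might expect
that requiring all $m$ statistics to be significant removes the need for that
condition. It does not lower the size at all.

\begin{cor}\label{cor:sw}
Let $k\geq m\geq2$, and let $G_x$ have independent normal rows with known
positive definite variance $\Sigma_x$. With the supremum taken over $\Sigma_x$
and over all means of rank less than $m$,
\[
\sup\PP\Big(\min_jJ^{(j)}>c\Big)=\PP(J_0>c),\qquad\text{where }q=k-m+1.
\]
\end{cor}
\begin{proof}
See Appendix \ref{app:lf}.
\end{proof}

For $k=m$, all conditional F-statistics of an underidentified model can thus be
significant at the 5\% level with probability close to $0.34$.

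\section{The First-Stage F-Statistic as a Correction}\label{sec:jf}

The family (\ref{eq:family}) satisfies $1/J_\tau+1/F_\tau=1/B$ for every $\tau$.
We therefore define
\[
J^*=\left(\frac1J+\frac1F\right)^{-1}.
\]
The \emph{$JF$ test} rejects when $J^*>c_q$. Equivalently, it rejects when
\begin{equation}\label{eq:cv}
F>c_q\qquad\text{and}\qquad J>\frac{c_q}{1-c_q/F}.
\end{equation}
The statistic $J^*$ is also a lower bound for the LIML statistic.

\begin{lem}\label{lem:harm}
For any positive definite $\hat\Sigma$ and any $G$ of full column rank,
$J^*\leq L\leq\min(J,F)$.
\end{lem}

\begin{thm}\label{thm:jf}
The $JF$ Test. In the Gaussian model, for all $k>m\geq1$:
\begin{enumerate}
\item[(i)] $\sup_{H_0}\PP(J^*>c)=p_q(c)$ for every $c>0$. In particular, the $JF$
test has size $\alpha$.
\item[(ii)] For every finite $f$, the test that rejects when $J>c_q$ and $F>f$
has size strictly greater than $\alpha$.
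\item[(iii)] Let $\phi(J,F)$ be a level $\alpha$ test with $\phi$ continuous
almost everywhere. Unless $\phi$ equals the $JF$ test almost everywhere, the $JF$
test has strictly greater power at some $\EE G$ of rank $m+1$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:jf} for the lemma and the theorem.
\end{proof}

Part (ii) contrasts with the just-identified 5\% $t$-test, for which \citet{tF}
find that a threshold of $104.7$ suffices. A threshold does limit the distortion,
since part (i) gives
\begin{equation}\label{eq:screen}
\sup_{H_0}\PP(J>c_q,\;F>f)\leq p_q\!\left(\frac{c_qf}{c_q+f}\right).
\end{equation}
Part (iii) implies that the critical value function in (\ref{eq:cv}) cannot be
lowered on any interval without being raised elsewhere.

\subsection{Estimated Variances}

The results extend to an estimated $\Sigma$. We write $\mathcal F_{q,\nu}$ for a
variable with the F-distribution on $q$ and $\nu$ degrees of freedom.

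\begin{thm}\label{thm:est}
\leavevmode
\begin{enumerate}
\item[(i)] Let $Z$ be fixed with full column rank, let the reduced-form errors be
independent $N(0,\Sigma)$, and use the homoskedastic $\Omega_n$ and $\hat\Sigma$
with $\nu\geq m+1$. With $U\sim\chi^2_\nu/\nu$ independent of $J_0$, for every
$c>0$,
\[
\sup_{\beta,\Pi}\PP(J>c)=\PP(J_0/U>c),\qquad
\sup_{\beta,\Pi}\PP(J^*/q>c)=\PP(\mathcal F_{q,\nu}>c).
\]
\item[(ii)] Under Assumption \ref{ass}, for every increasing set $\mathcal R$,
\[
\limsup_{n\to\infty}\PP\big((J,F)\in\mathcal R\big)
\leq\sup_{\tau>0}\PP\big((J_\tau,F_\tau)\in\mathcal R\big).
\]
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:est}.
\end{proof}

As $\beta_n$ and $\Pi_n$ are unrestricted, the bound in (ii) is uniform in the
coefficients and allows any mixture of strong, weak and irrelevant instruments.
By Theorem \ref{thm:lf}, sequences with $\sqrt n\,\Pi_n$ fixed come arbitrarily
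close to it.

\section{General Heteroskedasticity}\label{sec:het}

We now take $m=1$ and let $W$ be any positive definite matrix, which allows for
conditional heteroskedasticity, clustering and serial correlation. In the limit
experiment we observe $k$-vectors $g_y$ and $g_x$, the limits of $Z'y/\sqrt n$
and $Z'X/\sqrt n$. Under the null hypothesis
\begin{equation}\label{eq:het}
\begin{pmatrix}g_y\\g_x\end{pmatrix}\sim
N\left(\begin{pmatrix}\beta\pi\\\pi\end{pmatrix},W\right),
\end{equation}
with $W$ known. Let $W_2$ be the variance of $g_x$. For scalar $b$, let
$g(b)=g_y-bg_x$, let $W(b)$ be its variance, and let $\|v\|_b^2=v'W(b)^{-1}v$.

\subsection{The Hansen and Kleibergen--Paap Tests}

Set $Q$ and the unconditional variance of the reduced-form errors equal to
identity matrices. Both tests are robust score tests, see \citet{W24} and
\citet{LW}, with limit
\begin{equation}\label{eq:score}
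g(b)'N\left(N'W(b)N\right)^{-1}N'g(b),
\end{equation}
where the columns of $N$ are a basis for the orthogonal complement of a vector
$t$. For Hansen's two-step test, $b=g_x'g_y/g_x'g_x$ and $t=g_x$. For the
Kleibergen--Paap test, $b$ minimizes $\|g(b)\|^2/(1+b^2)$ and $t=g_x+bg_y$. The
robust F-statistic is $F_r=g_x'W_2^{-1}g_x/k$, and the effective F-statistic of
\citet{MOP} is $F_{\mathrm{eff}}=g_x'g_x/\mathrm{tr}(W_2)$.

\begin{prop}\label{prop:neg}
Let size be the supremum over $(\beta,\pi,W)$ in (\ref{eq:het}), and let $c$ and
$f$ be any finite constants.
\begin{enumerate}
\item[(i)] For every $k\geq2$ and for either statistic, the test that rejects
when the statistic exceeds $c$ and $F_r>f$ has size one.
\item[(ii)] For $k=2$, the test that rejects when Hansen's statistic exceeds its
5\% critical value and $\min(F_r,F_{\mathrm{eff}})>f$ has size above $0.13$.
\end{enumerate}
\end{prop}
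\begin{proof}
See Appendix \ref{app:neg}.
\end{proof}

Neither F-statistic can therefore certify Hansen's test. Both ignore how fast
$W(b)$ changes with $b$.

\subsection{A Robust $JF$ Test}

Define
\begin{equation}\label{eq:Fb}
\omega(b)^2=\lambda_{\max}\!\left(W(b)^{-1}W_2\right),\qquad
F(b)=\frac{g_x'W(b)^{-1}g_x}{\omega(b)^2}.
\end{equation}
\citet{W23} attaches the generalized effective F-statistic
$g_x'\Omega g_x/\mathrm{tr}(\Omega W_2)$ to a weight matrix $\Omega$ with a
nonrandom limit. The statistic (\ref{eq:Fb}) has this form, with the largest
eigenvalue replacing the trace and with a weight matrix that depends on $b$.

Let $\tilde\beta$ be an iterated GMM estimator, by which we mean any measurable
solution of $g_x'W(b)^{-1}g(b)=0$. A solution exists because $b$ times the
left-hand side tends to $-g_x'W_2^{-1}g_x<0$ as $b\to\pm\infty$. Put
\[
\tilde J=\|g(\tilde\beta)\|^2_{\tilde\beta},\qquad \tilde F=F(\tilde\beta),
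\qquad \tilde J^*=\big(1/\tilde J+1/\tilde F\big)^{-1}.
\]
Here $\tilde J$ is Hansen's statistic at the iterated estimator. When
$W=\Sigma\otimes\Phi$ these are the statistics $J$, $F$ and $J^*$ of the previous
sections.

\begin{thm}\label{thm:rob}
Robust $JF$ Test. Let
\begin{equation}\label{eq:pval}
\tilde p=\min\left\{p_k(\tilde J^*),\;\;
p_{k-1}(\tilde J^*)+p_k(\tilde F/16)\right\}.
\end{equation}
Under (\ref{eq:het}), $\PP(\tilde p<\alpha)\leq\alpha$ for all $k\geq2$, all
$\alpha\in(0,1)$ and all $(\beta,\pi,W)$.
\end{thm}
\begin{proof}
See Appendix \ref{app:rob}.
\end{proof}

The first entry in (\ref{eq:pval}) forgoes the degree of freedom used to estimate
$\beta$. The second recovers it, at a cost that is exponentially small in
$\tilde F$. The additive form resembles the $p$-values of \citet{BB}, but no part
of the level is set aside in advance. Like \citet{AM}, the proof rests on a bound
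for how fast the null set can bend. Here the bound is random, and it is linked to
the observed $\tilde F$.

The correction disappears with strong instruments. The eigenvalues of
$W(b)/(1+b^2)$ lie between the extreme eigenvalues of $W$. So if
$\|\pi\|\to\infty$ with $W$ and $\beta$ fixed, then $\tilde F\to\infty$ and
$\tilde p-p_{k-1}(\tilde J)\to0$ in probability.

\section{Considerations for Practice}\label{sec:practice}

Under homoskedasticity the $JF$ test needs only numbers that are routinely
published.
\begin{enumerate}
\item Multiply the first-stage F-statistic, or the Cragg--Donald F-statistic if
$m>1$, by $k$ to obtain $F$.
\item Compute $J^*=JF/(J+F)$ from the reported overidentification statistic.
\item Refer $J^*$ to the $\chi^2_{k-m}$ distribution.
\end{enumerate}
With one regressor, four instruments and a first-stage F-statistic of 10, this
raises the 5\% critical value for $J$ from $7.81$ to $9.71$.

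By Lemma \ref{lem:harm}, the LIML test rejects whenever the $JF$ test does. A
researcher who has the data should therefore prefer the LIML test. The $JF$ test
is meant for readers of 2SLS results, and Theorem \ref{thm:jf}(iii) shows that
they cannot do uniformly better with $J$ and $F$ alone. Corollary \ref{cor:sw}
similarly implies that conditional F-statistics should be read together with the
Cragg--Donald statistic.

Under general heteroskedasticity, Proposition \ref{prop:neg}(i) shows that it is
not valid to insert the two-step Hansen statistic and the robust F-statistic into
the steps above. The $p$-value (\ref{eq:pval}) requires the iterated estimator
and one eigenvalue.

\section{Concluding Remarks}

We have determined the size of the Sargan test under arbitrary instrument
strength, and that of every increasing rule that combines it with the first-stage
statistic. The least favourable distribution is that of $B+B^2/A$, with
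independent $A\sim\chi^2_1$ and $B\sim\chi^2_{k-m}$. Replacing $J$ by
$(1/J+1/F)^{-1}$ restores the nominal size exactly.

The theory for general heteroskedasticity is less complete. We do not claim that
the constant 16 in (\ref{eq:pval}) is the best possible. The proof of Theorem
\ref{thm:rob} also uses the fact that $\beta$ is scalar, and an exponentially
small correction for several endogenous regressors would need a different
argument.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection{Proof of Lemma \ref{lem:path}}\label{app:path}

The normal equations $G_x'G\hat b=0$ say that $G'G\hat b$ is a multiple of $e_1$.
As $J$ does not depend on the scale of $\hat b$, rescale so that
$G'G\hat b=e_1$. Write $\hat b=T(a',t)'$ and $w=G\hat b=Da+t\xi$. Then
$D'w=\kappa$ and $\xi'w=\kappa_0$. The first equation gives $P_Dw=h$, so that
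\[
w=h+t(I-P_D)\xi .
\]
The second then gives $t=(\kappa_0-h'\xi)/B$. Since
$\hat b'\Sigma\hat b=\|a\|^2+t^2\geq t^2$,
\[
J\leq\frac{\|h\|^2+t^2B}{t^2}=B+\frac{B^2}{A},
\]
where the bound is infinite if $t=0$.

The bound on $F$ is trivial if $\kappa=0$. Otherwise define a new vector $a$ by
\[
Da=-P_D\xi+\frac{h'\xi-\kappa_0}{\|h\|^2}\,h,
\]
which is possible because the right-hand side is in the column space of $D$. Let
$b=T(a',1)'$. Then $e_1'b=\kappa'a+\kappa_0=h'Da+\kappa_0=0$, so $b$ is feasible
in the definition of $F$. Moreover $b'\Sigma b\geq1$ and
$\|Gb\|^2=\|Da+\xi\|^2=A+B$. \qed

\subsection{Proofs of Theorem \ref{thm:lf} and Corollary \ref{cor:sw}}
\label{app:lf}

The map $(A,B)\mapsto(B+B^2/A,\,A+B)$ is a diffeomorphism of $(0,\infty)^2$, with
inverse $B=J^*$, $A=F-J^*$. Hence $(J_\tau,F_\tau)$ has a density, and its law is
continuous in $\tau\geq0$ in total variation. The boundary of an increasing set
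meets each line parallel to $(1,1)$ at most once, so it has Lebesgue measure
zero.

\paragraph{A limiting family.}
Replacing $g_y$ by $(g_y-G_xa)/s$ and $G_x$ by $G_xH$, for $s>0$ and nonsingular
$H$, preserves $H_0$. It also preserves $J$ and $F$ when $\hat\Sigma$ is
transformed accordingly. We may therefore take $\Sigma=I$. For $\tau>0$ and
$\delta\geq0$, let
\begin{equation}\label{eq:design}
\EE G=[\,\gamma e_1,\;\;\tau e_1+\delta e_k,\;\;\lambda e_2,\;\ldots,\;
\lambda e_m\,].
\end{equation}
This satisfies $H_0$ if $\delta=0$, and has rank $m+1$ if
$\delta,\gamma,\lambda>0$. Hold $G-\EE G$ and $\hat\Sigma$ fixed. Let $\bar y$
and $\bar x$ be the first two columns of $G$ with rows $2,\ldots,m$ deleted.

As $\lambda\to\infty$, the span of the last $m-1$ columns of $G$ tends to that of
$e_2,\ldots,e_m$. By partitioned regression,
\[
\hat\beta\to\frac{\bar x'\bar y}{\|\bar x\|^2}\,e_1,\qquad
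\|G\hat b\|^2\to\|(I-P_{\bar x})\bar y\|^2,\qquad
(G_x'G_x)^{-1}\to\frac{e_1e_1'}{\|\bar x\|^2}.
\]
Next let $\gamma\to\infty$, so that $\bar y/\gamma\to e_1$. Put
$\bar A=\bar x_1^2$ and $\bar B=\|\bar x\|^2-\bar A$. After division by
$\gamma^2$, the numerator of $J$ tends to $\bar B/(\bar A+\bar B)$ and the
denominator to $\hat\Sigma_{22}\bar A/(\bar A+\bar B)^2$. Also, $1/F$ is the
largest eigenvalue of $(G_x'G_x)^{-1}$ times the lower right $m\times m$ block of
$\hat\Sigma$. Thus, almost surely,
\begin{equation}\label{eq:limit}
(J,F)\to\big(\bar B+\bar B^2/\bar A,\;\bar A+\bar B\big)\big/\hat\Sigma_{22},
\end{equation}
where $\bar A\sim\chi^2_1(\tau^2)$ and $\bar B\sim\chi^2_q(\delta^2)$ are
independent. In the Gaussian model $\hat\Sigma_{22}=1$.

\paragraph{Part (i).}
The inequality ``$\geq$'' follows from (\ref{eq:limit}) with $\delta=0$. For
``$\leq$'', note that $\kappa=0$ only when $\Sigma(1,-\beta')'$ is a multiple of
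$e_1$, which holds for a single $\beta$. The law of $G$ is continuous in $\beta$
in total variation, so we may assume $\kappa\neq0$.

Condition on $D$, which has full rank almost surely. Then $B\sim\chi^2_q$. As $h$
is in the column space of $D$, the variable $h'\xi/\|h\|$ is standard normal and
independent of $B$. So $(A,B)$ has the conditional law of $(A_\tau,B)$ with
$\tau=\kappa_0/\|h\|$. By Lemma \ref{lem:path}, $(J,F)\in\mathcal R$ implies
$(B+B^2/A,A+B)\in\mathcal R$. Averaging over $D$ gives the result.

\paragraph{Part (ii).}
The variable $A_\tau$ is stochastically increasing in $\tau$. So
$\PP(J_\tau>c)$ is decreasing in $\tau$, and it is continuous at zero. Apply (i).

\paragraph{Part (iii).}
The lower bound is (\ref{eq:limit}) with $\tau=\mu$ and $\delta=0$. For the upper
bound, let $\rho$ be the correlation between corresponding entries of $G_x$ and
$\xi$. As in (i) we may assume $\rho\neq0$. With a suitable sign for $D$,
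\[
\Sigma_{22}^{-1/2}G_x=\sqrt{1-\rho^2}\,D+\rho\,\xi .
\]
It follows that $\|\EE D\|=\mu/\sqrt{1-\rho^2}$ and that
$\kappa\sqrt{1-\rho^2}+\kappa_0\rho=0$. Hence
$\kappa_0/\|h\|=\sqrt{1-\rho^2}\,\|D\|/|\rho|$.

Let $D_1$ be the component of $D$ along its mean, and let $\zeta\sim N(0,1)$ be
independent of $D$. Since $\|D\|\geq|D_1|$, the variable $A$ is stochastically at
least as large as
\[
\Big(\zeta+\sqrt{1-\rho^2}\,D_1/|\rho|\Big)^2\sim A_\mu/\rho^2,
\]
and so at least as large as $A_\mu$. As $B$ is independent of $A$, Lemma
\ref{lem:path} gives $\PP(J>c)\leq\PP(J_\mu>c)$. \qed

\paragraph{Proof of Corollary \ref{cor:sw}.}
Apply Theorem \ref{thm:lf}(ii) to $G_x$, with $m-1$ in place of $m$. This bounds
$\PP(J^{(1)}>c)$ whenever $\EE G_x$ has a null vector with a nonzero first entry.
Such means are dense among those of rank less than $m$, and continuity in total
variation gives the upper bound.

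For the lower bound, let $\bar G$ be a $k\times m$ normal matrix with independent
unit-variance entries and a rank deficient mean. For $v\neq0$ define
\[
\mathcal J(v)=\frac{v'(\bar G'\bar G)^{-1}v}{v'(\bar G'\bar G)^{-2}v}.
\]
Then $\mathcal J(e_1)$ is the statistic $J$ for $\bar G$. By Theorem
\ref{thm:lf}(ii), the mean can be chosen to bring $\PP(\mathcal J(e_1)>c)$
arbitrarily close to $\PP(J_0>c)$. For $\eta>0$ define a nonsingular $H$ by
$H'e_1=e_1$ and $H'e_j=e_1+\eta e_j$ for $j\geq2$. Take $G_x=\bar GH^{-1}$, so
that $\Sigma_x=(HH')^{-1}$. Then $J^{(j)}=\mathcal J(H'e_j)$, which tends to
$\mathcal J(e_1)$ almost surely as $\eta\to0$, for every $j$. \qed

\subsection{Proofs of Lemma \ref{lem:harm} and Theorem \ref{thm:jf}}
\label{app:jf}

The bound $L\leq\min(J,F)$ is immediate from (\ref{eq:stats}). Let
$\sigma(b)=(b'\hat\Sigma b)^{1/2}$. Any $b$ can be written as $b_1+b_2$, with
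$b_1$ a multiple of $\hat b$ and $e_1'b_2=0$. By the normal equations $Gb_1$ and
$Gb_2$ are orthogonal. The triangle and Cauchy--Schwarz inequalities give
\[
\sigma(b)\leq\frac{\|Gb_1\|}{\sqrt J}+\frac{\|Gb_2\|}{\sqrt F}
\leq\left(\frac1J+\frac1F\right)^{1/2}\|Gb\|.
\]
This proves the lemma.

\paragraph{Part (i).}
The set $\{J^*>c\}$ is increasing and $(1/J_\tau+1/F_\tau)^{-1}=B$. Apply Theorem
\ref{thm:lf}(i).

\paragraph{Part (ii).}
Write $c=c_q$ and let $\tau^2\geq c/8$. We have $J_\tau>c$ if $B>c$. We also have
$J_\tau>c$ if $A_\tau\leq4\tau^2$ and $c-c^2/(16\tau^2)<B\leq c$, because then
$B>c/2$ and $B^2/A_\tau>c^2/(16\tau^2)$. Therefore
\[
\PP(J_\tau>c,\,F_\tau>f)\geq\alpha
+\PP(A_\tau\leq4\tau^2)\,\PP\Big(c-\frac{c^2}{16\tau^2}<B\leq c\Big)
-\PP(A_\tau\leq f).
\]
As $\tau\to\infty$ the second term is of exact order $\tau^{-2}$ and the third is
exponentially small. So the left-hand side exceeds $\alpha$ for large $\tau$, and
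Theorem \ref{thm:lf}(i) applies.

\paragraph{Part (iii).}
Fix $\tau>0$ and let $\psi(\bar A,\bar B)=\phi(\bar B+\bar B^2/\bar A,\,\bar
A+\bar B)$. By (\ref{eq:limit}), the rejection probability of $\phi$ along
(\ref{eq:design}) converges to $\EE_\delta\psi$. In particular
$\EE_0\psi\leq\alpha$. For a fixed $\delta>0$, the likelihood ratio of
$(\bar A,\bar B)$ against $\delta=0$ is a strictly increasing function of
$\bar B$. By the Neyman--Pearson lemma,
$\EE_\delta\psi<\PP_\delta(\bar B>c_q)$ unless $\psi=1\{\bar B>c_q\}$ almost
everywhere. This indicator is the $JF$ test. The strict inequality persists at
some finite $\gamma$ and $\lambda$. \qed

\subsection{Proof of Theorem \ref{thm:est}}\label{app:est}

\paragraph{Part (i).}
Here $G$ is distributed as in the Gaussian model, and $\nu\hat\Sigma$ is an
independent Wishart matrix. For any nonzero $b$ that is a function of $G$, the
ratio $b'\hat\Sigma b/b'\Sigma b$ is distributed as $U$ and is independent of
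$G$. Taking $b=\hat b$ and using Theorem \ref{thm:lf}(ii) gives the first upper
bound.

For the second, take $b=T(a',1)'$ with $a=-(D'D)^{-1}D'\xi$. Then $\|Gb\|^2=B$
and $b'\Sigma b\geq1$. By Lemma \ref{lem:harm},
\[
J^*\leq L\leq\frac{B}{b'\hat\Sigma b/b'\Sigma b}\sim q\,\mathcal F_{q,\nu}.
\]
Both bounds are approached by (\ref{eq:limit}) with $\delta=0$ and $\tau\to0$,
since there $\hat\Sigma_{22}$ is distributed as $U$ and is independent of
$(\bar A,\bar B)$.

\paragraph{Part (ii).}
It suffices to show that every subsequence has a further subsequence along which
the bound holds. By Assumption \ref{ass},
\[
G=H_n\Theta_n[\beta_n\;\,I_m]+E_n,\qquad
\Theta_n=\sqrt n\,\Phi^{-1/2}Q\,\Pi_n,
\]
where $H_n\overset{p}{\to}I_k$ and $E_n$ converges in distribution to a matrix
with independent $N(0,\Sigma)$ rows. Define $T_n$, $D_n$, $\xi_n$, $\kappa_n$,
$\kappa_{0n}$, $A_n$ and $B_n$ as in Section \ref{sec:lf}. Then
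\[
[D_n\;\,\xi_n]=[H_nK_n\;\,0]+E_nT_n
\]
for a nonrandom $k\times m$ matrix $K_n$. Rotating the first $m$ columns of
$T_n$, we may assume that $K_n$ has orthogonal columns. Let $\Lambda_n$ be
diagonal, with $j$th entry $\max(1,\|K_ne_j\|)$. Write
$\Lambda_n^{-1}\kappa_n=s_n\eta_n$ with $s_n\geq0$ and $\|\eta_n\|=1$. Pass to a
subsequence along which $T_n$, $\Lambda_n^{-1}$, $K_n\Lambda_n^{-1}$ and $\eta_n$
converge, and $\kappa_{0n}/s_n\to t\in[0,\infty]$.

Put $\bar D_n=D_n\Lambda_n^{-1}$. Then $(\bar D_n,\xi_n)\overset{d}{\to}(\bar
D,\xi)$, with $\xi\sim N(0,I_k)$ independent of $\bar D$. The columns of $\bar D$
for which $\|K_ne_j\|\to\infty$ are fixed and orthonormal. The others are
independent nondegenerate normal vectors. So $\bar D$ has full rank almost
surely. With $\bar h_n=\bar D_n(\bar D_n'\bar D_n)^{-1}\eta_n$,
\[
A_n=\frac{(\kappa_{0n}/s_n-\bar h_n'\xi_n)^2}{\|\bar h_n\|^2},\qquad
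B_n=\xi_n'(I-P_{\bar D_n})\xi_n .
\]
In particular $B_n\overset{d}{\to}\chi^2_q$, and $G$ has full rank with
probability tending to one. Since $b'\hat\Sigma b/b'\Sigma b\overset{p}{\to}1$
uniformly in $b$, Lemma \ref{lem:path} gives
\[
J\leq(1+o_p(1))(B_n+B_n^2/A_n),\qquad F\leq(1+o_p(1))(A_n+B_n).
\]

If $t<\infty$, the right-hand sides converge jointly to a mixture of the laws of
$(J_\tau,F_\tau)$ over $\tau\geq0$, by the conditioning argument of Appendix
\ref{app:lf}. This mixture gives no mass to the boundary of $\mathcal R$, and the
bound follows.

If $t=\infty$, then $J\leq B_n+o_p(1)$. We may assume $\mathcal R$ is nonempty.
Let $c$ be the infimum of the first coordinate over $\mathcal R$. The limit
superior is at most $p_q(c)$. For each $c'>c$, the set $\mathcal R$ contains
$[c',\infty)\times[f,\infty)$ for some $f$. Letting $\tau\to\infty$ and then
$c'\downarrow c$ shows that $\sup_\tau\PP((J_\tau,F_\tau)\in\mathcal R)\geq
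p_q(c)$. \qed

\subsection{Proof of Proposition \ref{prop:neg}}\label{app:neg}

\paragraph{Part (i).}
For both tests $t'g(b)=0$. The statistic (\ref{eq:score}) is the maximum of
$(v'g(b))^2/v'W(b)v$ over $v$ orthogonal to $t$, so it is at least
\begin{equation}\label{eq:lower}
\|g(b)\|^4\big/g(b)'W(b)g(b).
\end{equation}
Let $\zeta\sim N(0,1)$ and $v_1,v_2\sim N(0,I_k)$ be independent, and take
\[
g_y=-\eta e_1+\zeta e_2+\epsilon v_1,\qquad
g_x=\eta e_1+\zeta e_2+\epsilon v_2,
\]
with $\eta,\epsilon>0$. This satisfies (\ref{eq:het}) with $\beta=-1$. The rows
are independent, as they are for grouped data, and
$W(b)=(1-b)^2e_2e_2'+\epsilon^2(1+b^2)I$.

Let $\epsilon\to0$. Then $F_r\to\infty$ almost surely. The 2SLS estimator tends
to $(\zeta^2-\eta^2)/(\zeta^2+\eta^2)$, and substitution shows that
(\ref{eq:lower}) tends to $\zeta^2(\zeta^2+\eta^2)^2/\eta^4$. On the event
$|\zeta|>\eta$ the LIML estimator tends to $1$. Then $g(b)\to-2\eta e_1$ and
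$W(b)\to0$, so (\ref{eq:lower}) diverges. Letting $\eta\to0$ sends both rejection
probabilities to one.

\paragraph{Part (ii).}
Let $z=\sqrt{c_1}\approx1.96$ and $a=2/(3z)$. Let $(\zeta_1,\zeta_2)'$ and $v$ be
independent $N(0,I_2)$, and take
\[
g_x=(\lambda+\zeta_1,\;\zeta_2)',\qquad
g_y=(\lambda a\zeta_2,\;\zeta_2)'+\epsilon v.
\]
Here $\beta=0$ and $W_2=I$. Let $\epsilon\to0$ and then $\lambda\to\infty$. Then
$F_r=F_{\mathrm{eff}}\to\infty$ and the 2SLS estimator $b$ tends to $a\zeta_2$.
With $N=(-\zeta_2/(\lambda+\zeta_1),1)'$,
\[
N'g(b)\to\zeta_2(1-a\zeta_2),\qquad N'W(b)N\to(1-2a\zeta_2)^2 .
\]
Writing $\zeta_2=zs$, Hansen's statistic tends to $z^2s^2(3-2s)^2/(3-4s)^2$. For
$1/2<s<1$ we have $s(3-2s)>1>|3-4s|$, so this limit exceeds $z^2$. Finally,
$\PP(z/2<\zeta_2<z)>0.138$. \qed

\subsection{Proof of Theorem \ref{thm:rob}}\label{app:rob}

The statistics are unchanged if we replace $g_y$ by $g(\beta)$ and shift $b$
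accordingly, or apply the same nonsingular matrix to $g_y$ and $g_x$. So take
$\beta=0$ and $W(0)=I$, and write $\xi=g_y\sim N(0,I_k)$. As in \citet{K05},
write
\[
g_x=D+C\xi,
\]
where $C=\mathrm{Cov}(g_x,\xi)$ and $D$ is independent of $\xi$. Since $W_2-CC'$
is positive semidefinite, $\|C\|\leq\omega(0)$ in operator norm. Define
\[
r=\|\xi\|,\qquad R=\|D\|/\omega(0),\qquad \ell=\inf_b\|g(b)\|_b^2 .
\]

\paragraph{Step 1.} We show that
\begin{equation}\label{eq:step1}
\tilde J^*\leq\ell\leq r^2,\qquad \tilde F\leq16\max(R,r)^2 .
\end{equation}
Fix $b$ and let $d=\omega(\tilde\beta)|b-\tilde\beta|$. Let
$s_b(a)=(a'W(b)a)^{1/2}$. The triangle inequality for standard deviations gives
\[
|s_b(a)-s_{\tilde\beta}(a)|\leq|b-\tilde\beta|\,(a'W_2a)^{1/2}
\leq d\,s_{\tilde\beta}(a).
\]
Now $\|v\|_b=\max_aa'v/s_b(a)$ and $1/\omega(b)=\min_as_b(a)/(a'W_2a)^{1/2}$.
Hence
\begin{equation}\label{eq:norms}
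\|v\|_{\tilde\beta}\leq(1+d)\|v\|_b,\qquad
\frac1{\omega(b)}\geq\frac{1-d}{\omega(\tilde\beta)} .
\end{equation}
By the definition of $\tilde\beta$, the vectors $g(\tilde\beta)$ and $g_x$ are
orthogonal in the inner product of $\|\cdot\|_{\tilde\beta}$. Therefore
\begin{equation}\label{eq:pyth}
\tilde J+d^2\tilde F=\|g(b)\|^2_{\tilde\beta}\leq(1+d)^2\|g(b)\|_b^2 .
\end{equation}
By Cauchy--Schwarz, $(1+d)^2\leq(1/\tilde J+1/\tilde F)(\tilde J+d^2\tilde F)$.
So $\tilde J^*\leq\|g(b)\|_b^2$ for every $b$. As $\|g(0)\|_0=r$, this gives the
first claim.

For the second, use (\ref{eq:norms}) and then (\ref{eq:pyth}) at $b=0$:
\[
F(0)^{1/2}\geq\frac{1-d}{1+d}\,\tilde F^{1/2}
=\tilde F^{1/2}-\frac{2d\,\tilde F^{1/2}}{1+d}\geq\tilde F^{1/2}-2r .
\]
The first inequality is trivial if $d\geq1$. Also
$F(0)^{1/2}=\|D+C\xi\|/\omega(0)\leq R+r$. Thus $\tilde F^{1/2}\leq R+3r$, and
(\ref{eq:step1}) follows.

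\paragraph{Step 2.} We show that, for every $c>0$,
\begin{equation}\label{eq:step2}
\PP(\ell>c,\;r\leq R\mid D)\leq p_{k-1}(c).
\end{equation}
Condition on $D$ and $r$, so that $\xi$ is uniform on the sphere of radius $r$.
As $\ell\leq r^2$, only the case $\sqrt c<r\leq R$ matters. Put
$s=(r^2-c)^{1/2}<R$.

For $\|w\|\leq s$ we have $\|Cw\|\leq s\|D\|/R<\|D\|$. The two maps
\[
w\mapsto\pm\,s\,\frac{D+Cw}{\|D+Cw\|}
\]
are thus continuous maps of the closed ball of radius $s$ into itself. By
Brouwer's theorem they have fixed points $w_+$ and $w_-$. These satisfy
$\|w_\pm\|=s$ and $w_\pm=b_\pm(D+Cw_\pm)$ for some scalars $b_\pm$. The angle
between $w_\pm$ and $\pm D$ is at most $\arcsin(s/R)\leq\arcsin(s/r)$.

Let $(b,w)$ be either pair. Then $bD=(I-bC)w$, and so
\[
g(b)=(I-bC)\xi-bD=(I-bC)(\xi-w).
\]
Since $W(b)=(I-bC)(I-bC)'+b^2\mathrm{Var}(D)$, the matrix $W(b)^{-1/2}(I-bC)$ has
operator norm at most one. Hence $\ell\leq\|\xi-w_\pm\|^2$.

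On the sphere, $\|\xi-w_\pm\|^2\leq c=r^2-s^2$ holds exactly when the angle
between $\xi$ and $w_\pm$ is at most $\arccos(s/r)$. So $\ell\leq c$ on two
spherical caps of this angular radius. Because
$\arcsin(s/r)+\arccos(s/r)=\pi/2$, one cap lies in the hemisphere $D'\xi\geq0$
and the other in $D'\xi\leq0$. Their overlap has measure zero. Their union
therefore has the same measure as the two antipodal caps $\{|\xi_1|\geq s\}$,
which form the set $\{\xi_2^2+\cdots+\xi_k^2\leq c\}$. Thus
\[
\PP(\ell>c\mid D,r)\leq\PP(\xi_2^2+\cdots+\xi_k^2>c\mid r).
\]
Integrating over $r\leq R$ gives (\ref{eq:step2}).

\paragraph{Step 3.}
The event $\{\tilde p<\alpha\}$ is the union of
\[
\mathcal E_1=\{\tilde J^*>c_k\},\qquad
\mathcal E_2=\{p_{k-1}(\tilde J^*)+p_k(\tilde F/16)<\alpha\}.
\]
By (\ref{eq:step1}), $\mathcal E_1$ implies $r^2>c_k$, and $\mathcal E_2$ implies
$\max(R,r)^2>c_k$. Condition on $D$, so that $R$ is fixed and
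$r^2\sim\chi^2_k$. If $R^2\leq c_k$, both events imply $r^2>c_k$, which has
probability $\alpha$.

Now let $R^2>c_k$. Then $\epsilon=p_k(R^2)<\alpha$, and we define $c$ by
$p_{k-1}(c)=\alpha-\epsilon$. On $\{r\leq R\}$ we have
$p_k(\tilde F/16)\geq\epsilon$, so there $\mathcal E_2$ implies $\tilde J^*>c$.
Hence
\[
\mathcal E_1\cup\mathcal E_2\subset
\{r>R\}\cup\{\ell>\min(c,c_k),\;r\leq R\}.
\]
If $c\geq c_k$, the right-hand side is contained in $\{r^2>c_k\}$. If $c<c_k$,
then by (\ref{eq:step2}) its conditional probability is at most
$\epsilon+(\alpha-\epsilon)$. In every case $\PP(\tilde p<\alpha\mid
D)\leq\alpha$. \qed

\end{document}
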